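# A Cobham–Semenov Theorem for Decision Diagrams

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A set of integer vectors definable in Presburger arithmetic can be written as a formula, or stored as an automaton that reads digits [20]. Automata are convenient for computing, but they depend on a basis of decomposition, and many of them have no arithmetical meaning. Cobham [7] and Semenov [17] identified those that do: a set has finite automata in two multiplicatively independent bases exactly when it is Presburger-definable. Muchnik [15] showed that this property is *decidable*. For least significant digit first automata, Leroux [11, 12] decided it and synthesized a formula in *polynomial time*.

These results say little about finite sets, such as sets of machine integers stored in ordered decision diagrams. Every finite set is definable and has an automaton in every basis. The formula that [12] produces for it guesses the digits of a vector and a run of the automaton, so it reveals no arithmetical structure. For finite sets the questions are quantitative. Do *small* diagrams in two bases force a *short* description by linear inequalities and congruences? When such a description exists, can it be found from a diagram?

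The size of automata for initial segments of a set was studied by Shallit [18]. Mol, Rampersad, Shallit and Stipulanti [14], building on Krebs [10], gave a *doubly exponential* bound on the common prefix of aperiodic automatic sequences in independent bases. Cobham's theorem has also been extended to regular sequences and Mahler series [3, 1], to equality almost everywhere [5, 9], and to matrix bases [6]. In these extensions one finite device serves all input lengths. We know of no published analogue of Semenov's theorem for automata whose transitions depend on the position and whose size grows with the input.

In this paper we answer both questions in every fixed dimension $m$. Suppose that $X\subseteq\{0,\dots,N-1\}^m$ has deterministic decision diagrams of width $w$ in two independent bases, each in either digit order. We prove that $X$ is a disjoint union of
$$w^{O(\log(2+\log N/\log w))}\ \le\ w^{O(\log\log N)}$$
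sets, each the intersection of a polyhedron with a residue class, with coefficients and moduli *polynomial* in $w$ (Theorem 9.1). The exponent is *optimal* up to a constant factor. A quasi-polynomial bound holds for unambiguous automata, and fails for nondeterministic ones. We deduce forms of the Cobham–Semenov theorem for one-pass algorithms with *sublinear memory* and for two-way Turing machines with *sublogarithmic space*. Finally, from a single deterministic diagram we compute such a description in time *polynomial in the size of the diagram and of the smallest description* (Theorem 10.2). Unlike in [12], the exponents depend on the dimension.

## 2 Notations

We write $[n]=\{0,\dots,n-1\}$. Logarithms are in base 2. An *interval* is a finite set of consecutive integers, and its *length* is its cardinal. A *cube of side $n$* is a translate of $[n]^m$. The unit vectors are $\mathbf e_j$, the maximum norm is $\|\cdot\|$, and $z^x=z_1^{x_1}\cdots z_m^{x_m}$.

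The dimension $m$ and two multiplicatively independent integers $a,b\ge2$ are fixed, and implied constants may depend on them. The letters $w$ and $h$ denote integers at least 2. A quantity is *small* if it is at most $w^{O(1)}$. We put
$$\ell(n)=\log\Bigl(2+\frac{\log n}{\log w}\Bigr).$$

A *hyperplane* is a set $\{x\in\mathbb Z^m:\langle\alpha,x\rangle=c\}$, where $\alpha\in\mathbb Z^m$ is primitive and $c\in\mathbb Z$. Its *height* is $\|\alpha\|$. A *cell* of a finite set of hyperplanes is a non-empty subset of $\mathbb Z^m$ obtained by prescribing the sign ($-$, $0$ or $+$) of each $\langle\alpha,x\rangle-c$. We use the standard fact that $n\geq 1$ hyperplanes have $O(n^m)$ cells.

A *character* of $\mathbb Z^k$ is a homomorphism to $\mathbb C^*$. A *class modulo $n$* is a coset of $n\mathbb Z^k$.

# Part I. Automata and Formulas

## 3 Layered Automata

This chapter introduces the two representations that we compare, and a notion of rank that is bounded in terms of each.

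### 3.1 Blocks, sections and ranks

A *layered automaton* in basis $r$, or ordered decision diagram, has layers of states numbered $0,\dots,n$. Transitions go from each layer to the next and are labelled by $[r]^m$. The automaton reads the $n$ digit vectors of a point of $[r^n]^m$, either most significant first or least significant first. It *represents* the set of points it accepts. Its *width* is the largest cardinal of a layer, and its *size* is its number of states. It is *unambiguous* if each word has at most one accepting run.

Let $f$ be a function from $\mathbb Z^m$ to a field, and let $D\ge1$. Consider the matrix
$$\bigl(f(x+Dy)\bigr)_{x\in[D]^m,\ y\in\mathbb Z^m}.$$
Its columns are the *$D$-blocks* of $f$, its rows are the *$D$-sections*, and its rank is denoted by $\operatorname{rk}_Df$. We say that $f$ has *rank at most $w$ in basis $r$* if $\operatorname{rk}_Df\le w$ for every power $D$ of $r$. A set is identified with its complex-valued indicator function.

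**Lemma 3.1.** *Let $X$ be represented by a layered automaton of width at most $w$ in basis $r$, and let $D$ be a power of $r$.*

1. *If the automaton is unambiguous, then $\operatorname{rk}_DX\le w$.*
2. *If it is deterministic and most significant first, then $X$ has at most $w+1$ distinct $D$-blocks.*
3. *If it is deterministic and least significant first, then $X$ has at most $w$ distinct $D$-sections.*

*Proof.* If $D>r^n$, only the block at $y=0$ can be non-zero, and all three claims are clear. Otherwise, cut the runs on $x+Dy$ between the digits of $x$ and those of $y$. Counting accepting runs according to the state at the cut writes the matrix as a sum of $w$ matrices of rank at most one. In the deterministic cases, this state determines the block or the section. The blocks outside $[r^n]^m$ are zero. ∎

### 3.2 Basic sets

**Definition 3.2.** A *basic set of height at most $h$* is a subset of $\mathbb Z^m$ defined by a formula
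$$x\equiv x_0 \pmod n\ \wedge\ \bigwedge_i\langle\alpha_i,x\rangle\le c_i,$$
where $1\le n\le h$, the $\alpha_i$ are integer vectors with $\|\alpha_i\|\le h$, and the $c_i$ are arbitrary integers. A *description* of $X$ is a partition of $X$ into basic sets. For finite $X$, we denote by $\sigma(X)$ the least $h\geq 2$ such that $X$ has a description by at most $h$ basic sets of height at most $h$.

One inequality for each $\alpha_i$ suffices. A set $X\subseteq[N]^m$ therefore has a quantifier-free formula in disjunctive normal form of length $\sigma(X)^{O(1)}\log N$.

**Lemma 3.3.** *A basic set $Y$ of height at most $h$ has $h^{O(1)}$ distinct $D$-blocks, for every $D\ge1$. For each fixed $r$, the set $Y\cap[r^n]^m$ has a deterministic most significant first automaton of width $h^{O(1)}$, computable in time polynomial in $h$, $n$ and the length of the formula.*

*Proof.* The inequality $\langle\alpha,x+Dy\rangle\le c$ holds for all $x\in[D]^m$ if $\langle\alpha,y\rangle<c/D-mh$. It holds for none if $\langle\alpha,y\rangle>c/D+mh$. Define its *status* at $y$ to be true in the first case, false in the second, and the integer $\langle\alpha,y\rangle$ otherwise.

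The block at $y$ is determined by the statuses and by the class of $y$ for the modulus of $Y$. The statuses are constant on the cells of $h^{O(1)}$ hyperplanes, which gives the bound.

For the automaton, take these data as states. When $D$ is replaced by $D/r$ and $y$ by $ry+u$ with $u\in[r]^m$, the statuses true and false persist. The other data are updated from $u$. ∎

Ranks are subadditive, and a disjoint union of sets with deterministic automata has an unambiguous automaton. Thus a finite set $X\subseteq\mathbb N^m$ satisfies
$$\operatorname{rk}_DX\le\sigma(X)^{O(1)}\qquad\text{for every }D\ge1,\tag{1}$$
and it has unambiguous automata of width $\sigma(X)^{O(1)}$ in every basis.

### 3.3 Charts

A *chart of height at most $h$* is a pair of affine maps $\psi:\mathbb Z^k\to\mathbb Z^m$ and $\pi:\mathbb Z^m\to\mathbb Z^k$ with $\pi\circ\psi=\mathrm{id}$, whose linear parts have entries of absolute value at most $h$.

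A hyperplane of height at most $h$ is the image of a chart of height $h^{O(1)}$ with $k=m-1$. Indeed, $m-1$ Bézout transformations on pairs of coordinates, each with entries bounded by $h$, send its normal to $\pm\mathbf e_1$.

**Lemma 3.4.** *For a chart of height at most $h$, we have $\operatorname{rk}_D(f\circ\psi)\le(mh+1)^m\operatorname{rk}_Df$. Moreover, as $u$ ranges over a cube of side $D$, the number of functions $y\mapsto f(\psi(u+Dy))$ is at most $(mh+1)^m$ times the number of $D$-sections of $f$.*

*Proof.* Let $M$ be the linear part of $\psi$, and write $\psi(u)=x+D\kappa$ with $x\in[D]^m$. On a cube of side $D$, the vector $\kappa$ takes at most $(mh+1)^m$ values. We have
$$f(\psi(u+Dy))=f(x+D(\kappa+My)).$$
For fixed $\kappa$, this function of $y$ is the image of the section at $x$ under a fixed linear map. Both claims follow. ∎

## 4 Some Examples

The following sets mark the limits of what can be proved. The first shows that no polynomial bound is possible.

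**Proposition 4.1.** *Fix $r\ge2$ coprime to $ab$. There is $\varepsilon>0$ such that, whenever $w\ge3$ and $\ell(N)\ge1/\varepsilon$, some $X\subseteq[N]$ has the following properties.*

1. *It has deterministic automata of width at most $w$ in bases $a$ and $b$, in both digit orders.*
2. *It is not a union of fewer than $w^{\varepsilon\ell(N)}$ basic sets, of any height.*
3. *We have $\operatorname{rk}_DX\ge w^{\varepsilon\ell(N)}$ for some power $D$ of $r$.*

*Proof.* Let $v=w-1$ and $k\ge2$, and let $D$ be the least power of $r$ with $D\ge v^k$. Put $C=2+\lceil\log ab\rceil$ and $e_i=C^{i-1}\lceil\log D\rceil$. Choose $t_i=n_i(ab)^{e_i}$ with $1\le n_i\le D$ and $t_i\equiv v^{i-1}\pmod D$. Then
$$vt_i\le 2^{e_{i+1}}\le t_{i+1}/2.$$
Let $X=\{\sum_{i=1}^k\eta_it_i:\eta_i\in[v]\}$, a subset of $[2^{e_{k+1}}]$. Since $e_{k+1}=O(C^kk\log w)$, we can take $k=\Omega(\ell(N))$ and still have $X\subseteq[N]$.

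In basis $a$ or $b$, the non-zero digits of $\eta_it_i$ lie in positions $e_i,\dots,e_{i+1}-1$. An automaton only has to check that each such segment is one of $v$ words, and that all other digits are zero. This takes $v$ states and a rejecting state in each layer.

A basic subset of $\mathbb Z$ is an arithmetic progression. The sums $\sum\eta_it_i$ with $0\le\eta_i\le2v-2$ are distinct, so a progression in $X$ is a progression in each coefficient $\eta_i$. It therefore has at most $v$ terms, and $v^{k-1}$ progressions are needed.

Finally, the points of $X$ are distinct modulo $D$ and at distance at least $D$ from each other. Hence $\operatorname{rk}_DX=v^k$. ∎

The set $X\times\{0\}^{m-1}$ gives the same bounds in dimension $m$.

**Example 4.2.** Nondeterministic automata give no structure. Let $M$ be a prime between $\sqrt N$ and $2\sqrt N$, and let $X=\{x\in[N]:M\nmid x\}$. A progression in $X$ has $O(\sqrt N)$ terms, so $\Omega(\sqrt N)$ basic sets are needed.

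Yet $X$ has nondeterministic automata of width $(\log N)^{O(1)}$ in every fixed basis $r$. If $x$ has digits $x_0,\dots,x_{n-1}$, put $S=\sum_i(x_ir^i\bmod M)$. Then $M\nmid x$ exactly when $\prod_{j<n}(S-jM)\ne0$. This product has $O(n^2)$ bits. The automaton guesses a prime $p=n^{O(1)}$ that does not divide it, verifies the guess by computing $S\bmod p$, and checks that $x<N$.

**Example 4.3.** The parabola $\{(x,x^2):x\in\mathbb N\}$ is decidable in logarithmic space in every basis. Among five points of a basic subset of $\mathbb Z^2$ with modulus $n$, two are congruent modulo $2n$, and their midpoint is in the set. So a basic subset of the parabola has at most four points. The part of the parabola in $[N]^2$ needs $\Omega(\sqrt N)$ basic sets.

# Part II. Recurrences and Polyhedra

## 5 Linear Recurrences

This chapter prepares a one-dimensional tool, which will be applied to the slices of a set over a field of rational functions. As in proofs of Cobham's theorem [7, 10], we compare two grids whose meshes are powers of $a$ and of $b$. Here the meshes need not be close. What matters is that their greatest common divisor is much smaller than both.

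Throughout the chapter, $K$ is a field of characteristic zero, and $\varphi:\mathbb Z\to K$ has rank at most $w$ in bases $a$ and $b$. The shift is $(T\varphi)(t)=\varphi(t+1)$.

We say that $\varphi$ has *order at most $d$* on an interval $I$ if it agrees on $I$ with a sequence $\varphi^*:\mathbb Z\to K$ annihilated by a non-zero polynomial in $T$ of degree at most $d$. The minimal polynomial of $\varphi^*$ has a non-zero constant term. We shall often use the following fact:

$(\ast)$ If $p(T)\varphi^*$ vanishes at $d$ consecutive points, then it vanishes everywhere, and the minimal polynomial of $\varphi^*$ divides $p$.

### 5.1 Reducing the order

Given a power $A$ of $a$, let $B$ be the least power of $b$ with $B\ge A$, and put
$$g=\gcd(A,B),\qquad A_1=A/g,\qquad B_1=B/g,\qquad L=gA_1B_1.$$
Thus $L=\operatorname{lcm}(A,B)$ and $A_1\le B_1<bA_1$.

**Lemma 5.1.** *There is a constant $\delta\in(0,1]$ such that $g\le B^{1-\delta}$ for every $A$.*

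*Proof.* Let $v_p$ be the $p$-adic valuation. The probability vectors $(v_p(a)\log p/\log a)_p$ and $(v_p(b)\log p/\log b)_p$ are different, by multiplicative independence. The sum of their coordinatewise minima is therefore $1-\delta$ for some $\delta>0$. Since $A\le B$, we get $\log g\le(1-\delta)\log B$. ∎

**Lemma 5.2.** *If $\varphi$ has order at most $d$ on an interval $I$ of length at least $ab(w+2)d$, then it has order at most $(abw^2)^{1/\delta}$ on $I$.*

*Proof.* Let $Q$ be the minimal polynomial of $\varphi^*$. We may assume that its degree is $d\ge1$. Let $A$ be the least power of $a$ with $A\ge d$, so that $B<abd$.

The interval $I$ contains $w+1$ consecutive $A$-blocks, and they are linearly dependent. By $(\ast)$, $Q$ divides $p(T^A)$ for some non-zero $p$ of degree at most $w$. In the same way, $Q$ divides $\tilde p(T^B)$ for some non-zero $\tilde p$ of degree at most $w$.

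A root $\lambda$ of $Q$ is non-zero, and the pair $(\lambda^A,\lambda^B)$ determines $\lambda^g$. The multiplicity of $\lambda$ is at most that of $\lambda^A$ in $p$. Hence $d\le w^2g\le w^2(abd)^{1-\delta}$. ∎

### 5.2 Finding long recurrent intervals

**Lemma 5.3 (Gap lemma).** *Every interval $jL+[L]$ can be partitioned into $O(w^2)$ intervals, each of which has length $O(w^2L/\sqrt{A_1})$ or is an interval on which $\varphi$ has order at most $A$.*

*Proof.* Translation by $L$ preserves both grids, so we assume $j=0$. The case $A_1=1$ is trivial, so we assume $A_1\ge2$.

We first find a recurrence that holds almost everywhere. For $x\in[A_1B_1]$, consider the window $\omega_x=(\varphi(gx+i))_{i\in[A]}$. Arrange the windows in a table, with rows indexed by $x\bmod A_1$ and columns by $x\bmod B_1$. Within a row, each window is a fixed linear function of two consecutive $A$-blocks. So a row spans a space of dimension at most $2w$. The same holds for a column, using $B$-blocks.

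Let $k=\lfloor A_1/4w\rfloor$, and choose rows $\rho_0,\dots,\rho_k$ independently and uniformly. In any column, at most $2w$ of the $k+1$ selected windows lie outside the span of the others. By symmetry, the window in row $\rho_0$ does so with probability at most $2w/(k+1)\le8w^2/A_1$. Hence, for some choice of $\rho_1,\dots,\rho_k$, the span $W$ of these rows contains $\omega_x$ for all but $8w^2B_1$ values of $x$. Moreover $\dim W\le2wk\le A_1/2$.

Consider the equations
$$\sum_{i=0}^{A-g}q_i\,\omega(i+i')=0\qquad(\omega\in W,\ i'\in[g]).$$
They have rank at most $A/2$, and there are $A-g+1>A/2$ unknowns. Let $Q=\sum q_iT^i$ be a non-zero solution, and put $u=Q(T)\varphi$.

Call $x\in[A_1B_1]$ *marked* if $u$ does not vanish on $gx+[g]$. At most $8w^2B_1$ points are marked. Each block of $u$ is a fixed linear function of two blocks of $\varphi$, so $\operatorname{rk}_Au\le2w$ and $\operatorname{rk}_Bu\le2w$.

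We now show that the marked points are clustered. A *gap* is a maximal interval of unmarked points. Let $1\le t\le A_1$. Every gap of length at least $t$, except possibly the last, is followed by a first position $p\in[L]$ with $u(p)\ne0$. The sequence $u$ vanishes at the $gt$ positions before $p$.

Cut $[A]$ into $\lceil A_1/t\rceil$ segments of length at most $gt$. In the $A$-block of $u$ containing $p$, the position $p\bmod A$ is the first non-zero position of its segment. The vectors of a space of dimension at most $2w$ have at most $2w$ different first non-zero positions. Thus $p\bmod A$ takes at most $2w\lceil A_1/t\rceil$ values. Likewise $p\bmod B$ takes at most $2w\lceil B_1/t\rceil$ values. These two residues determine $p$. With $G=17bw^2$, it follows that at most $GA_1^2/t^2$ gaps have length at least $t$.

Consequently, for $i>G$, the $i$-th longest gap has length less than $A_1$, and hence at most $A_1\sqrt{G/i}$. There are at most $8w^2B_1+1$ gaps. Summing over $i$, we see that the complement of the $G$ longest gaps has $O(w^2A_1^{3/2})$ points. In $[L]$, this complement corresponds to at most $G+1$ intervals, of total length
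$$O(w^2gA_1^{3/2})=O(w^2L/\sqrt{A_1}).$$

On each of the remaining intervals, $u$ vanishes. Write $Q=T^eQ'$ with $Q'(0)\ne0$, so that $e<A$. After the first $A$ points of such an interval are removed, $\varphi$ satisfies the recurrence $Q'$ on the rest, and so has order at most $A$ there. The removed part has length at most $A\le L/\sqrt{A_1}$. ∎

**Proposition 5.4.** *There is a small integer $R\geq 1$ such that every interval of length $n$ can be partitioned into $w^{O(\ell(n))}$ intervals on which $\varphi$ has order at most $R$.*

*Proof.* Take the least $A$ for which $L\ge n$. Replacing $A$ by $aA$ multiplies $L$ by a bounded factor, so $L=O(n)$. By Lemma 5.1, $A_1\ge B^\delta/b\ge L^{\delta/2}/b$.

The given interval meets at most two intervals $jL+[L]$. Apply Lemma 5.3 to them, and apply Lemma 5.2 to the pieces of order at most $A$ and length at least $ab(w+2)A$. We get $O(w^2)$ pieces, each of small order or of length $O(w^2n^{1-\delta/4})$. For a suitable integer constant $C$, this length is at most $n^{1-\delta/8}$ whenever $n>w^C$.

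Repeat the construction on the pieces of the second kind. After $O(\ell(n))$ rounds, all remaining pieces have length at most $w^C$. On those, $\varphi$ has order at most $w^C$, by periodic extension. Each round multiplies the number of pieces by $O(w^2)$. ∎

## 6 Generating Functions

Let $f:\mathbb Z^m\to\mathbb C$ have finite support and rank at most $w$ in bases $a$ and $b$, and let $F=\sum_xf(x)z^x$. We prove that $F$ is a sparse polynomial divided by a product of binomials $1-\lambda z^v$. Generating functions of lattice points in polyhedra have this shape [2], and the vectors $v$ will play the role of edge directions.

Write $z'=(z_2,\dots,z_m)$ and $K=\mathbb C(z')$. Let $\varphi(t)\in K$ be the coefficient of $z_1^t$ in $F$. Let $D$ be a power of $a$ or $b$. Expressing the $D$-blocks of $f$ in a spanning family of $w$ vectors gives
$$\varphi(Dy+i)=\sum_{k=1}^wc_{k,y}\,\gamma_k(i)\qquad(y\in\mathbb Z,\ i\in[D]).\tag{2}$$
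Here $\gamma_k(i)\in\mathbb C[z']$ has degree less than $D$ in each variable, and $c_{k,y}$ is a Laurent polynomial in $z_2^D,\dots,z_m^D$.

So $\varphi$ has rank at most $w$ over $K$ in both bases, and Proposition 5.4 applies. The coefficients of the resulting recurrences are rational functions, and at this point we have no bound on their degrees. We first bound these degrees, and then determine the factors.

### 6.1 The factors of a recurrence

With $R$ as in Proposition 5.4, define four small integers:

- $D$ is the least power of $a$ with $D\ge(w+2)R$;
- $D'=w^2(R+1)D$;
- $E$ is the least power of $a$ with $E>2wD'^2$;
- $H=(w+2)E$.

In the next two lemmas, $\varphi$ agrees on an interval $I$ of length $H$ with a sequence $\varphi^*$ whose minimal polynomial $Q\in K[T]$ has degree between $1$ and $R$. We fix an irreducible factor $P$ of $Q$. By Gauss's lemma, we may normalize $P$ to be irreducible in $\mathbb C[T,z']$.

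**Lemma 6.1 (Degree lemma).** *The polynomial $P$ has degree at most $D'$ in each variable.*

*Proof.* Choose a $D$-block inside $I$, and let $c\in K^w$ be its coefficient vector in (2). Since $\varphi^*\ne0$ and $D\ge R$, we have $c\ne0$.

Let $V$ be the $K$-vector space of all $(p_1,\dots,p_w)\in K[T]^w$ of degree at most $R$ such that
$$\sum_k\bigl(p_k(T)\gamma_k\bigr)(i)=0\qquad(0\le i<D-R).$$
Then $Qc\in V$. This linear system does not involve $c$. It has $w(R+1)$ unknowns, and its coefficients have degree less than $D$ in each variable. By Cramer's rule, $V$ has a basis whose entries lie in $\mathbb C[T,z']$ and have degree at most $w(R+1)D$ in each of $z_2,\dots,z_m$.

From this basis, extract a maximal subfamily $p^1,\dots,p^e$ that is linearly independent over $K(T)$. Then $1\le e\le w$. The vector $Qc$ lies in its $K(T)$-span, and hence so does $c$. Let $\Delta$ be a non-zero $e\times e$ minor of the matrix with columns $p^1,\dots,p^e$. It has degree at most $D'$ in each variable. Cramer's rule gives
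$$\Delta\,c=\sum_{j=1}^es_j\,p^j,\qquad s_j\in K[T],\quad\deg s_j\le(e-1)R.$$

Apply the $k$-th coordinate of this identity to $\gamma_k$, and sum over $k$. By (2) and the definition of $V$, the sequence $\Delta(T)\varphi^*$ vanishes at the first $D-eR\ge R$ positions of the block. By $(\ast)$, $Q$ divides $\Delta$ in $K[T]$. Hence $P$ divides $\Delta$ in $\mathbb C[T,z']$. ∎

**Lemma 6.2 (Binomial lemma).** *The polynomial $P$ has exactly two terms.*

*Proof.* The interval $I$ contains $w+1$ consecutive $E$-blocks. Their coefficient vectors in (2), taken at scale $E$, are linearly dependent over $\mathbb C[z_2^E,\dots,z_m^E]$. By $(\ast)$, $P$ divides a non-zero polynomial
$$\Pi\in\mathbb C[T^E,z_2^E,\dots,z_m^E],\qquad\deg_T\Pi\le wE.$$
For an $m$-tuple $\zeta$ of $E$-th roots of unity, put $P_\zeta=P(\zeta_1T,\zeta_2z_2,\dots,\zeta_mz_m)$. Each $P_\zeta$ is an irreducible factor of $\Pi$ of positive degree in $T$. So there are at most $wE$ of them up to scalar multiples.

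Suppose that three exponent vectors $u_0,u_1,u_2$ of $P$ are not collinear, and put $v_i=u_i-u_0$. The polynomial $P_\zeta$, up to a scalar, determines the pair $(\zeta^{v_1},\zeta^{v_2})$. Some $2\times2$ minor of $(v_1,v_2)$ is non-zero, and its absolute value is at most $2D'^2$. Let only the two corresponding coordinates of $\zeta$ vary. The homomorphism $\zeta\mapsto(\zeta^{v_1},\zeta^{v_2})$ then has a kernel of cardinal at most $2D'^2$. It takes at least $E^2/(2D'^2)>wE$ values, a contradiction.

Thus $P$ is a monomial times a polynomial in a single Laurent monomial. It is irreducible over $\mathbb C$, and it is not a monomial because $Q(0)\ne0$. So it is a binomial. ∎

### 6.2 A common denominator

**Theorem 6.3.** *There is a product $\Omega$ of a small number of binomials $1-\lambda z^v$, with $\lambda\in\mathbb C^*$ and $v\in\mathbb Z^m\setminus\{0\}$ of small norm, such that every cube of side $n$ contains at most $w^{O(\ell(n))}$ exponents of $\Omega F$.*

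*Proof.* Call $t\in\mathbb Z$ *regular* if $\varphi$ has order at most $R$ on $t+[H]$. By Proposition 5.4, an interval of length $n$ contains at most $Hw^{O(\ell(n))}$ points that are not regular.

For each regular $t$, choose an extension $\varphi_t^*$ with minimal polynomial $Q_t$ of degree at most $R$, and choose a $D$-block inside $t+[H]$. At most $w$ of these blocks span all the others over $K$. Let $Q^*$ be the product of the corresponding polynomials $Q_t$. Its degree is at most $wR$.

By linearity, $Q^*(T)$ annihilates every chosen block at its first $D-wR\ge R$ positions. By $(\ast)$, it annihilates every $\varphi_t^*$. Since $H>wR$, we get $(Q^*(T)\varphi)(t)=0$ for every regular $t$.

The shift $T$ corresponds to multiplication of $F$ by $z_1^{-1}$. By Lemmas 6.1 and 6.2, up to a factor in $K^*$ and a power of $z_1$, the polynomial $Q^*(z_1^{-1})$ is a product $\Omega_1$ of at most $wR$ binomials $1-\lambda z^v$ with $\|v\|\le D'$. The exponents of $z_1$ that occur in $\Omega_1F$ lie in a translate of the set of non-regular points.

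Construct $\Omega_j$ in the same way for each coordinate, and put $\Omega=\Omega_1\cdots\Omega_m$. Multiplication by $\Omega/\Omega_j$ moves exponents by a small amount. So, for each $j$, the exponents of $z_j$ in $\Omega F$ take at most $w^{O(\ell(n))}$ values in any interval of length $n$. The product of these $m$ bounds gives the result. ∎

**Corollary 6.4.** *Suppose in addition that $f$ is supported in a cube of side $N$, that $w\ge\log N$, and that $\operatorname{rk}_Df\le w$ for every $D\ge1$. Then $\Omega F$ has a small number of terms.*

*Proof.* Let $s\ge1$ be the number of terms. For each pair of exponents, choose a coordinate in which they differ. In total, these differences have at most $s^2w^{O(1)}$ prime factors. So there is a prime $p\le(sw)^{O(1)}$, larger than the side of a cube containing the exponents of $\Omega$, modulo which the exponents of $\Omega F$ are distinct.

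After multiplying $\Omega$ by a monomial, each $p$-block of the coefficient function of $\Omega F$ is a fixed linear function of $2^m$ blocks of $f$. Its non-zero blocks have disjoint supports, so they are independent, and there are at most $2^mw$ of them. Theorem 6.3 gives $s\le2^mw\cdot w^{O(\ell(p))}$. Writing $s=w^\tau$, we obtain $\tau=O(\log(2+\tau))$. Hence $\tau=O(1)$. ∎

## 7 Cell Decomposition

We now pass from generating functions to polyhedra. Two situations are treated together. A function $f:\mathbb Z^m\to\{0,1\}$ supported in a cube of side $N$ is *admissible* in either of the following cases.

- **(A)** It has rank at most $w$ in bases $a$ and $b$. Then *few* means $w^{O(\ell(N))}$.
- **(B)** We have $w\ge\log N$ and $\operatorname{rk}_Df\le w$ for every $D\ge1$. Then *few* means $w^{O(1)}$.

In both cases $\Omega F$ has few terms.

### 7.1 Hyperplanes

The next proof is a partial fraction argument of the kind used for vector partition functions (compare [8]), with control of the degrees.

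**Lemma 7.1.** *Let $f$ be admissible. There are univariate polynomials $q_1,\dots,q_m$ of small degree with $q_j(0)\ne0$, and a set of few hyperplanes of small height whose union contains the exponents of every $q_j(z_j)F$.*

*Proof.* Write $\Omega=\prod_{i\in J}\beta_i$, where $\beta_i=1-\lambda_iz^{v_i}$. Choose a real linear form $\eta$ that vanishes at no $v_i$. Multiplying some $\beta_i$ by monomials, we may assume that $\eta(v_i)>0$ for all $i$. We work in the ring of formal series with finitely many exponents in each half-space $\eta\le t$. In this ring $1/\beta_i=\sum_{n\ge0}\lambda_i^nz^{nv_i}$.

Fix $j$. Call $Y\subseteq J$ a *frame* if $(v_i)_{i\in Y}$ is a basis of $\mathbb Q^m$. For a frame, Cramer's rule gives $d\,\mathbf e_j=\sum_{i\in Y}n_iv_i$, with integers $d\ge1$ and $n_i$ of small absolute value. Replacing the factors $z^{v_i}$ by $\lambda_i^{-1}$ one at a time, we get
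$$q_Y:=z_j^d-\prod_{i\in Y}\lambda_i^{-n_i}=\sum_{i\in Y}r_i\beta_i,\tag{3}$$
where the $r_i$ are Laurent polynomials with small exponents.

For $S\subseteq J$, put $\beta_S=\prod_{i\in S}\beta_i$, and let $q^S$ be the product of the $q_Y$ over all frames $Y\subseteq S$. There are at most $|J|^m$ frames, so $q^S$ has small degree. If $S$ contains a frame $Y$, then (3) gives
$$\frac{q^S}{\beta_S}=\sum_{i\in Y}r_i\cdot\frac{q^S}{q_Y\,q^{S\setminus\{i\}}}\cdot\frac{q^{S\setminus\{i\}}}{\beta_{S\setminus\{i\}}}.$$
The middle factor is a polynomial. Iterating to depth at most $|J|$, we obtain $q^J/\Omega=\sum_Sr_S/\beta_S$. Here no $S$ contains a frame, and all the $r_S$ have small exponents. With $q_j=q^J$, this gives
$$q_j(z_j)F=\sum_S(\Omega F)\,r_S/\beta_S.$$

The exponents of $1/\beta_S$ lie in the span of $(v_i)_{i\in S}$, and hence in a hyperplane of small height through the origin. The exponents of all the polynomials $(\Omega F)r_S$ lie in one set of few points. It suffices to take all hyperplanes through these points, up to a suitable small height. ∎

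### 7.2 Motifs

An *$h$-motif* is a function $\theta:\mathbb Z^k\to\{0,1\}$ that is a linear combination of characters of order at most $h$. Let $T_j$ be the shift by $\mathbf e_j$. Every $h$-motif is annihilated by $\prod_{n\le h}(T_j^n-1)$ for each $j$. Therefore:

$(\ast\ast)$ Two $h$-motifs that agree on a cube of side $h^2$ are equal.

**Lemma 7.2.** *Let $\theta:\mathbb Z^m\to\mathbb C$ be annihilated, for each $j$, by a non-zero polynomial in $T_j$ of degree at most $h$. If $\theta$ takes its values in $\{0,1\}$ on a cube of side $2h^2$, then it is a $2h^{2m}$-motif.*

*Proof.* The translates of $\theta$ along $\mathbf e_j$ span a space of dimension at most $h$. Those of $\theta^2-\theta$ therefore span a space of dimension at most $h^2+h\le 2h^2$. So $\theta^2-\theta$ satisfies a recurrence of order at most $2h^2$ in each direction. It vanishes on the cube, and hence everywhere.

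All translates of $\theta$ are now $\{0,1\}$-valued, and each is determined by its values on $[h]^m$. There are finitely many of them, so $\theta$ is periodic.

The characters in the Fourier expansion of $\theta$ lie in the span of its translates, so there are at most $h^m$ of them. Since $\theta$ is rational-valued, they form a Galois-stable set. The number of conjugates of a character of order $n$ is Euler's totient of $n$, which is at least $\sqrt{n/2}$. Hence $n\le2h^{2m}$. ∎

**Theorem 7.3 (Cell theorem).** *Fix an integer $c\ge1$, on which the implied constants may depend. For every admissible $f$, there is a set of few hyperplanes of small height with the following property. For each cell $\Gamma$, there are a small $h\ge w$, a chart $(\psi,\pi)$ of height at most $h$, and an $h$-motif $\theta$ such that*
$$f=\theta\circ\pi\ \text{ on }\Gamma,\qquad f\circ\psi=\theta\ \text{ on some cube of side }h^c.$$

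*Proof.* We use induction on $m$, the case $m=0$ being trivial.

Let $q_j$ and the set of hyperplanes $\mathcal H_0$ be given by Lemma 7.1. Let $h_0\ge w$ be a small bound on the degrees of the $q_j$, and put $h=2h_0^{2m}$ and $\rho=h^c$. For each hyperplane $\langle\alpha,x\rangle=\gamma$ of $\mathcal H_0$, take all the hyperplanes $\langle\alpha,x\rangle=\gamma+t$ with $t\in\mathbb Z$ and $|t|\le2\rho m\|\alpha\|$. They form a set $\mathcal H_1$ of few hyperplanes.

Let $\Gamma$ be a cell of $\mathcal H_1$ that lies in none of them. Any two points of $\Gamma$ are joined by a sequence of integer points $y$, with steps of norm at most 1, that stay within distance 1 of the segment between them. Each cube $y+\{-\rho,\dots,\rho\}^m$ avoids the hyperplanes of $\mathcal H_0$.

On such a cube, $f$ satisfies the $m$ recurrences given by the $q_j$. It therefore agrees there with a solution of these recurrences on $\mathbb Z^m$. A solution is determined by its values on any cube of side $h_0$, so consecutive cubes give the same solution. Thus one solution $\theta$ agrees with $f$ on $\Gamma$ and on a cube of side $2\rho+1$. By Lemma 7.2, it is an $h$-motif. The identity chart works for $\Gamma$ and all its subsets.

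Next let $Z\in\mathcal H_1$, and choose a chart $(\psi_Z,\pi_Z)$ of small height $h_Z$ with image $Z$. The support of $f\circ\psi_Z$ lies in a cube of side $mh_ZN$. By Lemma 3.4, this function is admissible, in the same case as $f$, with a small parameter $w'\ge\max(w,mh_Z)$. Quantities that are small or few for $f\circ\psi_Z$ are also small or few for $f$.

Apply the induction hypothesis to $f\circ\psi_Z$ with the constant $2c$. Add to $\mathcal H_1$ the inverse images under $\pi_Z$ of the resulting hyperplanes, and do this for every $Z$. The enlarged set still consists of few hyperplanes of small height.

A cell of the enlarged set either lies in a cell already treated, or lies in some $Z\in\mathcal H_1$. In the second case, $\pi_Z$ maps it into a cell given by the induction hypothesis, with data $h',\psi',\pi',\theta$. The chart $(\psi_Z\circ\psi',\pi'\circ\pi_Z)$ has height at most $mh_Zh'\le h'^2$. The conclusion holds with $h'^2$ in place of $h$. ∎

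# Part III. From Decision Diagrams to Descriptions

## 8 Extracting Periods

The least period of an $h$-motif may be far larger than any polynomial in $h$. In this chapter we split $\mathbb Z^k$ into classes of moderate modulus on which the motif is constant. We start with the deterministic case.

A function is *$h$-simple* on $\Gamma\subseteq\mathbb Z^k$ if there is $n_0\le h$ with the following property. For every class $C$ modulo $n_0$, there is a multiple $n\le h$ of $n_0$ such that, on $\Gamma\cap C$, the function depends only on the class modulo $n$. This property passes to subsets of $\Gamma$. It splits $\Gamma$ along at most $h^m$ disjoint classes, since each class has density at least $h^{-m}$.

**Lemma 8.1.** *There is a constant $c$ with the following property. Let $f$ be represented by a deterministic automaton of width at most $h$ in basis $a$, in either digit order. Let $(\psi,\pi)$ be a chart of height at most $h$, and let $\theta$ be an $h$-motif that agrees with $f\circ\psi$ on a cube of side $h^c$. Then $\theta$ is $h^{O(1)}$-simple on $\mathbb Z^k$.*

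*Proof.* By translating, we may assume that the cube is $[h^c]^k$. We will use the equality $\theta=f\circ\psi$ only at points whose coordinates are non-negative and at most $h^{O(1)}$, with an exponent independent of $c$. This determines $c$.

Suppose first that the automaton is most significant first. Let $D$ be the least power of $a$ with $D\ge mh^3$, and let $M$ be the linear part of $\psi$. The set $\psi([h^2]^k)$ lies in a cube $Dy_0+[2D]^m$.

Fix $j$. For each $t$, the restriction of $f$ to $D(y_0+tM\mathbf e_j)+[2D]^m$ is an array of $2^m$ blocks. By Lemma 3.1, two values $t<t'$ in $\{0,\dots,(h+1)^{2^m}\}$ give the same array. The translates of $\theta$ by $Dt\mathbf e_j$ and $Dt'\mathbf e_j$ then agree on $[h^2]^k$, and hence everywhere by $(\ast\ast)$. So $\theta$ has a period $h^{O(1)}$ in each direction. Take $n_0=1$, and let $n$ be the product of these periods.

Suppose now that the automaton is least significant first. Let $n_0=a^{\lfloor\log h\rfloor}$. Fix $u_0\in[n_0]^k$, and put $\theta_0(u)=\theta(u_0+n_0u)$. This is an $h$-motif whose characters have orders coprime to $a$.

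Let $h_1=h(mh+1)^m$, and let $D_1$ be the least power of $a$ greater than $h_1$. Fix $j$. Apply Lemmas 3.1 and 3.4 at scale $n_0D_1$ to the points $u_0+n_0t\mathbf e_j$, for $0\le t\le h_1$. We find $t<t'\le h_1$ such that
$$\theta_0(t\mathbf e_j+D_1y)=\theta_0(t'\mathbf e_j+D_1y)\qquad(y\in[h^2]^k).$$
By $(\ast\ast)$, this holds for all $y$. The function $\theta_0$ is periodic modulo an integer coprime to $D_1$. It follows that $(t'-t)\mathbf e_j$ is a period of $\theta_0$. For the class of $u_0$, let $n$ be $n_0$ times the product over $j$ of these differences. ∎

Without determinism, we adapt the decision tree argument of Midrijānis [13] to residues. We use the following result of Nisan and Szegedy [16]. If a function $\{0,1\}^t\to\{0,1\}$ is a polynomial of degree at most $d$, and its value at $0$ differs from its value at every unit vector, then $t\le2d^2$.

**Lemma 8.2.** *For every $h$-motif $\theta$, there is a partition of $\mathbb Z^k$ into classes of modulus at most $h^{2\log^3h}$ on each of which $\theta$ is constant.*

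*Proof.* For each prime $p\le h$, let $\xi_p$ be the residue of $u\in\mathbb Z^k$ modulo the largest power of $p$ not exceeding $h$. By the Chinese remainder theorem, these variables are independent. Each character in $\theta$ involves at most $d=\lfloor\log h\rfloor$ of them. This remains true when some variables are fixed.

We query the variables in rounds. As long as the restricted function is not constant, choose a character in its Fourier expansion that involves as many variables as possible, and query the set $S$ of these variables. By maximality, fixing the variables outside $S$ does not change the coefficient of this character. So no such fixing makes the function constant.

Suppose that an input $\xi$ takes $t$ rounds, with disjoint sets $S_1,\dots,S_t$. For each $i$, some change of $\xi$ inside $S_i$ changes the value of $\theta$. Let $t$ bits select which of these changes are made. The resulting Boolean function has degree at most $d$, and its value at $0$ differs from its value at every unit vector. Hence $t\le2d^2$.

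At most $2d^3$ variables are thus queried on any input. The possible outcomes are the required classes. ∎

## 9 Sets with Small Automata in Two Bases

We can now combine the cell theorem with the results on periods. By Lemma 3.1, the hypothesis below holds whenever $X$ has deterministic or unambiguous automata of width at most $w$ in both bases.

**Theorem 9.1 (Finite Cobham–Semenov theorem).** *Let $X\subseteq[N]^m$ have rank at most $w$ in two multiplicatively independent bases $a$ and $b$.*

1. *If $X$ has a deterministic automaton of width at most $w$ in one of these bases, then it is a disjoint union of $w^{O(\ell(N))}$ basic sets of height $w^{O(1)}$.*
2. *In all cases, $\sigma(X)\le w^{O(\ell(N)+\log^3w)}$.*
3. *In all cases, $\operatorname{rk}_DX\le w^{O(\ell(N))}$ for every $D\ge1$.*

*The order of the exponent $\ell(N)$ in 1 and 3 is optimal.*

*Proof.* In 1 we may assume, by symmetry, that the deterministic automaton is in basis $a$. Apply Theorem 7.3 in case (A), with the constant $c$ of Lemma 8.1. There are few cells, and each is a basic set of small height. On a cell $\Gamma$, the indicator of $X$ equals $\theta\circ\pi$.

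For 1, the map $\pi$ preserves congruences. By Lemma 8.1, $X$ is therefore $w^{O(1)}$-simple on $\Gamma$. Split $\Gamma$ along the corresponding classes, and keep the pieces contained in $X$.

For 2, note that $\theta\circ\pi$ is an $h$-motif on $\mathbb Z^m$ with $h$ small, and use Lemma 8.2. A partition into classes of modulus at most $n$ has at most $n^m$ members.

For 3, the motif $\theta\circ\pi$ is a combination of at most $h^{m+1}$ characters. Multiplication by a character does not change $\operatorname{rk}_D$, and $\operatorname{rk}_D\Gamma$ is small by Lemma 3.3. Now sum over the cells.

Optimality is Proposition 4.1. ∎

The theorem applies to an arbitrary $X\subseteq\mathbb N^m$ through its truncations $X_n=X\cap[2^n]^m$. Call a function of $n$ *quasi-polynomial* if it is at most $2^{(\log n)^{O(1)}}$. Part 2 and the remark following (1) give an equivalence of the same form as the classical theorem.

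**Corollary 9.2.** *The following properties of $X\subseteq\mathbb N^m$ are equivalent.*

1. *The sets $X_n$ have unambiguous automata of quasi-polynomial width in two multiplicatively independent bases.*
2. *They have such automata in every basis.*
3. *The function $\sigma(X_n)$ is quasi-polynomial.*

By Example 4.2, "unambiguous" cannot be replaced by "nondeterministic". In the next statement, an input is a word of digit vectors, with leading zeros allowed.

**Corollary 9.3.** *Let $X\subseteq\mathbb N^m$.*

1. *If $X$ is decided in bases $a$ and $b$ by deterministic one-pass algorithms that use $o(n)$ bits of memory on inputs of length $n$, then $\sigma(X_n)=2^{o(n)}$.*
2. *If $X$ is accepted in bases $a$ and $b$ by two-way nondeterministic Turing machines that use space $o(\log n)$, then $\sigma(X_n)\le2^{n^{o(1)}}$.*

*Proof.* Comparing the coordinates with $2^n$ multiplies the width of a layered automaton by at most $3^m$.

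In case 1, we obtain deterministic automata for $X_n$ of width $2^{\varepsilon n}$, where $\varepsilon=\varepsilon(n)\to0$. Theorem 9.1 gives $\log\sigma(X_n)=O(n\varepsilon\log(2+1/\varepsilon))=o(n)$.

In case 2, a machine with space $S$ has $2^{O(S+1)}$ configurations at each input position. Shepherdson's construction [19] records, for each prefix, which configurations can leave it, starting from the initial configuration or from a given entering one. This gives a deterministic layered automaton of width $2^{2^{O(S+1)}}\le 2^{n^{o(1)}}$. Apply Theorem 9.1, with $\ell(2^n)=O(\log n)$. ∎

Both space bounds are sharp. The parabola of Example 4.3 is decidable with linear one-pass memory, and in logarithmic two-way space, in every basis. It satisfies $\sigma(X_n)=\Omega(2^{n/2})$.

## 10 The Synthesis Algorithm

In this chapter only one automaton is given. We first show that the factor $\ell(N)$ disappears when all scales are controlled.

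**Proposition 10.1.** *Let $X\subseteq[N]^m$ have a deterministic automaton of width at most $w$ in basis $a$. Suppose that $w\ge\log N$ and that $\operatorname{rk}_DX\le w$ for every $D\ge1$. Then, for some small $h^*$, there is a set $\mathcal H$ of at most $h^*$ hyperplanes of height at most $h^*$ such that $X$ is $h^*$-simple on each cell. In particular, $\sigma(X)\le w^{O(1)}$.*

*Proof.* Take $b=a+1$. Apply Theorem 7.3 in case (B), and then Lemma 8.1, as in the proof of Theorem 9.1. ∎

Let $\mathcal A$ be a deterministic automaton with $n+1$ layers in basis $a$. Let $X$ be the set it represents, and put $N=a^n$. By (1), the proposition applies with $w$ polynomial in $\operatorname{size}(\mathcal A)+\sigma(X)$. So $h^*$ is polynomial in this quantity.

It remains to find suitable hyperplanes. We do so by bisection, in the manner of algorithms that learn geometric concepts with known slopes [4].

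For $h=2,3,\dots$, the algorithm makes the following attempt. Put $e=\lceil\log(mhN)\rceil$. For every primitive $\alpha$ with $\|\alpha\|\le h$, it maintains a partition of $\{-2^e,\dots,2^e-1\}$ into intervals, initially trivial. A *region* is a non-empty set
$$\{x\in[N]^m:\langle\alpha,x\rangle\in I_\alpha\text{ for all }\alpha\},$$
where each $I_\alpha$ belongs to the partition for $\alpha$. The attempt repeats two steps.

1. If $X$ is $h$-simple on every region, split the regions along the corresponding classes, output the non-empty pieces contained in $X$, and stop.
2. Otherwise, choose a region on which $X$ is not $h$-simple, and halve each of its intervals $I_\alpha$ that is not a singleton.

The attempt is abandoned if step 2 is needed more than $h(e+1)$ times. Any output is clearly a description of $X$.

The attempt with $h=h^*$ is not abandoned. A region chosen in step 2 is not contained in a cell of $\mathcal H$. So, for some hyperplane $\langle\alpha,x\rangle=\gamma$ of $\mathcal H$, two points of the region give different signs. The interval $I_\alpha$ then contains $\gamma$ and is not a singleton, so it is halved. This happens at most $e+1$ times for each hyperplane of $\mathcal H$.

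Each attempt takes time polynomial in $h+\operatorname{size}(\mathcal A)$. By Lemma 3.3, we can test in such time whether a basic set of height at most $h$ meets $X$, or meets $[N]^m\setminus X$. We take the product of its automaton, reversed if necessary, with $\mathcal A$ or its complement, and test reachability.

Regions are unions of cells of polynomially many hyperplanes, so there are polynomially many of them. They can be listed by introducing one vector $\alpha$ at a time and discarding empty sets. Finally, deciding whether $X$ is $h$-simple on a region takes $h^{O(1)}$ of the above tests, two for each class of modulus at most $h$.

This establishes our last result. Its second assertion follows from the first and from Theorem 9.1.

**Theorem 10.2.** *Fix the dimension $m$ and the basis $a$. Given a deterministic layered automaton $\mathcal A$, in either digit order, that represents a set $X$, we can compute a partition of $X$ into basic sets in time polynomial in $\operatorname{size}(\mathcal A)+\sigma(X)$. The number of these sets and their heights obey the same bound.*

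*In particular, suppose that $X\subseteq[N]^m$, that $\mathcal A$ has width at most $w$, and that $X$ has an unambiguous automaton of width at most $w$ in a fixed basis independent of $a$. Then the running time is $\operatorname{size}(\mathcal A)^{O(1)}\,w^{O(\ell(N))}$, and the second automaton need not be given.*
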